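\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{A Short Proof of the Edge-Isoperimetric Inequality\\ for Chamber Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marc proved that, for planes in general position in $\R^3$, a set $S$ containing at most a fixed
fraction of the chambers has edge boundary $\Omega(|S|^{2/3})$, and that the edge boundary also
controls the number of components of the strata of $S$. We give a short elementary proof of both
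statements. The key fact is that the surface separating $S$ from its complement has at most $16$
times as many vertices as facets. By a separate short argument we prove
$|\partial S|=\Omega(|S|^{(d-1)/d})$ in every fixed dimension $d\ge2$, which is the asymptotic
form of a conjecture of Marc.
\end{abstract}

\section{Introduction}

Let $\cH=\{H_1,\dots,H_n\}$ be an arrangement of affine hyperplanes in $\R^d$. We always assume
\emph{general position}: any $j\le d$ of the hyperplanes meet in a flat of dimension $d-j$, and no
point lies on $d+1$ of them. Write $\cR$ for the set of \emph{chambers}, the components of
$\R^d\setminus\bigcup_e H_e$. The \emph{chamber graph} $G$ on $\cR$ joins two chambers when just one
hyperplane separates them. For $S\subseteq\cR$, the \emph{edge boundary} $\partial S$ consists of the
edges of $G$ with exactly one end in $S$.

\subsection{Motivation}

A set $S$ of at most half of the vertices of a cubical $d$-dimensional grid has edge boundary
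$\Omega(|S|^{(d-1)/d})$ \cite{BL}. Marc \cite{Marc} asked whether chamber graphs behave in the same
way. Such a bound shows that the random walk on the chambers has no narrow bottleneck, so that it
can be used for sampling. His main theorem answers the question for $d=3$. Our aim is to prove that
theorem as simply as possible.

\subsection{Related Work}

The only earlier proof we know is the original one \cite[Theorem~4.2]{Marc}. It first compares $|S|$
with the number of components of the strata of $S$, by an induction based on two gluing lemmas. It
then distributes charge from boundary facets to vertices according to exterior angles, and passes
this charge on to the strata. The charge received is estimated through two classifications of local
configurations, and the Kruskal--Katona theorem completes the argument. From that paper we keep the
language of strata, the idea of sending a boundary facet to an extreme vertex, and the double count
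of the lines that lie entirely inside $S$. None of its results is used.

Counting cells by their lowest vertices in a fixed generic direction is classical
\cite[Section~6.1]{Matousek}. Using lowest and highest vertices together is the idea of Seidel's
proof of the asymptotic upper bound theorem \cite{Seidel}. The eigenvalue bound on the number of
triangles in a graph is also well known; see \cite{Rivin}.

Our argument in higher dimensions draws on learning theory. Haussler, Littlestone and Warmuth
\cite{HLW} showed that a subset $X$ of the hypercube with VC-dimension $d$ spans at most $d|X|$
edges. Haussler \cite{Haussler} published a proof by shifting, and Rubinstein, Bartlett and Rubinstein
\cite{RBR} sharpened the bound in terms of the dimension of the hypercube. Lemma~\ref{lem:edges}
below combines the same shifting argument with the Kruskal--Katona theorem.

\subsection{Approach and main results}

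Call a vertex of the arrangement mixed if it touches both $S$ and its complement. In $\R^3$ we fix
one height function and let every boundary facet mark at most four of its vertices. Around an
unmarked mixed vertex only one pattern is possible, and this pattern forces a neighboring vertex to
be marked. So there are $O(|\partial S|)$ mixed vertices; see Proposition~\ref{prop:mixed}. A count
of lines then gives all the assertions of Marc's theorem; see Theorem~\ref{thm:main}. The proof,
contained in Sections~\ref{sec:prelim} and~\ref{sec:three}, needs no induction, angle estimates,
lists of configurations, or Kruskal--Katona theorem.

Section~\ref{sec:higher} is an independent supplement. It extends the bound in terms of $|S|$, and the
resulting mixing time estimate, to every dimension; see Theorem~\ref{thm:all} and
Corollary~\ref{cor:mixing}.

\section{Preliminaries and basic lemmas}\label{sec:prelim}

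The \emph{faces} of $\cH$ are the nonempty sets obtained by prescribing, for every $e$, whether a
point lies on $H_e$, on its positive side, or on its negative side. They partition $\R^d$ into at most
$3^n$ relatively open convex polyhedra, and the closure of a face is a union of faces. Faces of
dimension $0$, $1$ and $d-1$ are called \emph{vertices}, \emph{segments} and \emph{facets}; a segment
may be unbounded. The vertices and segments \emph{of} a face are those in its closure.

We use the following standard facts. The graph $G$ is connected, its edges correspond to the facets,
and $|\cR|=\sum_{i=0}^d\binom ni$. If $n\ge d$, then every face has a vertex, since its closure is a
polyhedron containing no line. For real $x$ we put $\binom xi=x(x-1)\cdots(x-i+1)/i!$.

\begin{defi}[\cite{Marc}]
The \emph{thickening} $T_S$ of $S\subseteq\cR$ is the interior of the closure of the union of the
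chambers in $S$. For $A\subseteq[n]$ put $L_A:=\bigcap_{e\in A}H_e$, with $L_\emptyset=\R^d$. The set
$T_S(A):=T_S\cap L_A$ is a \emph{stratum}, and $\conn(T_S(A))$ is its set of connected components.
A component is \emph{full} if it equals $L_A$. Finally, $\supp(S):=\{A: T_S(A)\ne\emptyset\}$.
\end{defi}

\begin{defi}
Given $S$, a face is \emph{black} if all chambers whose closures contain it belong to $S$,
\emph{white} if none of them does, and \emph{mixed} otherwise. We write $m$ for the number of mixed
vertices.
\end{defi}

Thus $T_S$ is the union of the black faces, and $|\partial S|$ is the number of mixed facets. A face
in the closure of a mixed face is mixed, and a face in the closure of a black face is not white.

\begin{lem}\label{lem:components}
Let $d=3$ and $n\ge3$. The strata $T_S(A)$ with $|A|\le2$ have at most $26m$ non-full components in
total.
\end{lem}

\begin{proof}
Let $K$ be a non-full component of $T_S(A)$. It is a union of black faces, open in $L_A$ and closed
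in $T_S(A)$. Since $L_A$ is connected, there is a point $z\in\overline K\setminus K$, and
$z\notin T_S$. The faces of dimension $3-|A|$ in $K$ have dense union in $K$, so one of them, say $F$,
has $z$ in its closure. The face containing $z$ is then neither black nor white, and any of its
vertices is a mixed vertex of $F$.

The face $F$ determines $A$ and $K$, and each vertex lies in the closure of exactly $3^3-1=26$ faces
of positive dimension. The bound follows.
\end{proof}

\section{Dimension three}\label{sec:three}

Let $d=3$ and $n\ge3$. Fix a linear function $h$, the \emph{height}, that is nonconstant on every line
$H_e\cap H_f$. The closure of a face then has at most one lowest point and at most one highest point.
When they exist they are vertices, which we call the \emph{bottom} and the \emph{top} of the face.

At a vertex $p$, choose affine coordinates $y_1,y_2,y_3$ in which the three planes through $p$ are the
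coordinate planes and
\[
    h=h(p)+y_1+y_2+y_3 .
\]
We name the faces at $p$ by the signs of these coordinates. Then $p$ is the bottom of the chamber
$(+,+,+)$ and of its three facets at $p$. It is the top of the chamber $(-,-,-)$ and of its three
facets at $p$. The other six facets at $p$ have one sign $+$ and one sign $-$, so $p$ is neither their
bottom nor their top. We call these six facets \emph{lateral at $p$}.

\begin{prop}\label{prop:mixed}
For every set $S$ of chambers of an arrangement of $n\ge 3$ planes in general position in $\R^3$,
\[
    m\le16\,|\partial S| .
\]
\end{prop}

\begin{proof}
For every mixed facet, mark its bottom, its top, and the endpoints of its unbounded segments,
whenever these exist. A convex polygon has at most two unbounded sides, so at most $4|\partial S|$
vertices are marked. We first observe:
\begin{equation}\label{eq:lateral}
    \text{if $p$ is mixed and unmarked, then every facet lateral at $p$ is mixed.}
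\end{equation}
Indeed, no facet with bottom or top $p$ is mixed. Hence the four chambers at $p$ with a majority of
plus signs have one color, and so do the four with a majority of minus signs. The two colors differ
because $p$ is mixed, and every lateral facet separates a chamber of the first kind from one of the
second.

Now let $p$ be mixed and unmarked, and let $F$ be the facet $(+,+,0)$ at $p$. Its bottom is $p$, so
$F$ is not mixed. Its segments $(+,0,0)$ and $(0,+,0)$ are also segments of the facets $(+,-,0)$ and
$(-,+,0)$, respectively, which are mixed by \eqref{eq:lateral}. Since $p$ is unmarked, both segments
are bounded. Their upper endpoints are two distinct mixed vertices of $F$. One of them, say $p'$, is
not the top of $F$, and so $F$ is lateral at $p'$. As $F$ is not mixed, \eqref{eq:lateral} shows that
$p'$ is marked.

Thus every unmarked mixed vertex is the lower endpoint of one of the three segments descending from
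some marked vertex. Therefore $m\le(1+3)\cdot4|\partial S|$.
\end{proof}

We can now prove the main theorem of \cite{Marc}.

\begin{thm}\label{thm:main}
For every $D\in(0,1)$ there is a constant $C=C(D)>0$ with the following property. Let $\cH$ be in
general position in $\R^3$, and let $S\subseteq\cR$ satisfy $|S|=\sum_{i=0}^3\binom ki\le D|\cR|$ for
a real $k\ge2$. Then
\[
    |\partial S|\ge C\sum_{\substack{A\in\supp(S)\\ |A|\le2}}|\conn(T_S(A))|,
    \qquad
    |\partial S|\ge C\,|S|^{2/3},
    \qquad
    |\partial S|\ge C\sum_{i=0}^2\binom ki .
\]
\end{thm}

\begin{proof}
All implied constants depend only on $D$. Put $\theta:=D^{1/4}<1$. Since $D<\theta^3$ and
$6|\cR|/(n-2)^3\to1$, there is $n_0=n_0(D)\ge3$ such that
\begin{equation}\label{eq:density}
    6|S|\le\theta^3(n-2)^3\qquad\text{whenever } n\ge n_0 .
\end{equation}
For $n<n_0$ the three quantities multiplying $C$ are $O(1)$, while $|\partial S|\ge1$ because $G$ is
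connected. So assume $n\ge n_0$.

Let $t$ be the number of black vertices. Among the lines $H_e\cap H_f$, let $q$ be the number that
contain a black vertex, and $\ell$ the number that are full, that is, contained in $T_S$. We bound
$t$ in two ways. First, every black vertex is the bottom of a chamber in $S$, so $t\le|S|$. Second,
view the $q$ lines as the edges $ef$ of a graph on $[n]$, with adjacency eigenvalues $\lambda_i$.
The black vertices give distinct triangles in this graph, so counting closed walks of lengths $3$
and $2$ yields
\begin{equation}\label{eq:triangles}
    6t\le\sum_i\lambda_i^3\le\Bigl(\sum_i\lambda_i^2\Bigr)^{3/2}=(2q)^{3/2}.
\end{equation}
A full line contains $n-2$ black vertices, and each vertex is on three lines. By
\eqref{eq:triangles}, \eqref{eq:density} and $t\le|S|$,
\[
    (n-2)\,\ell\le3t=\tfrac12(6t)^{2/3}(6t)^{1/3}\le q\,\theta\,(n-2).
\]
So $\ell\le\theta q$. Each of the $q$ lines is full or carries a non-full component, and
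Lemma~\ref{lem:components} gives $q\le\ell+26m\le\theta q+26m$. With Proposition~\ref{prop:mixed} we
conclude that
\[
    \ell\le q\le\frac{26m}{1-\theta}=O(|\partial S|).
\]

There are at most $\ell$ full planes, because each contains $n-1\ge2$ full lines and each line lies in
two planes. Also $T_S\ne\R^3$. Adding the non-full components, we obtain the first inequality:
\[
    \sum_{|A|\le2}|\conn(T_S(A))|\le2\ell+26m=O(|\partial S|).
\]
Every chamber in $S$ has a vertex, which is black or mixed, and each vertex belongs to eight chambers.
Hence \eqref{eq:triangles} gives the second inequality:
\[
    |S|\le8(t+m)=O(q^{3/2}+m)=O\bigl(|\partial S|^{3/2}\bigr).
\]
The third follows from the second, since $6|S|=k^3+5k+6$ and $k\ge2$ imply
$\sum_{i=0}^2\binom ki\le k^2\le(6|S|)^{2/3}$.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

Proposition~\ref{prop:mixed} fails in $\R^4$, where a single chamber dual to a cyclic polytope has $n$
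facets and $n(n-3)/2$ vertices. The bound in terms of $|S|$ nevertheless survives, and we prove it by
counting the edges that are \emph{not} in $\partial S$. Fix $d\ge2$, let $n\ge d$, and put
\[
    \Phi(x):=\sum_{i=0}^d\binom xi,\qquad \Psi(x):=\sum_{i=0}^{d-1}(d-i)\binom xi .
\]
For $i\le d$, the function $\binom xi$ is nonnegative and nondecreasing on $[d-1,\infty)$. Every
integer at least $2^{d-1}$ equals $\Phi(k)$ for a unique real $k\ge d-1$. The facets in $H_e$ are the
chambers of an arrangement of $n-1$ hyperplanes in general position in $H_e$, so
\begin{equation}\label{eq:total}
    |E(G)|=n\sum_{i=0}^{d-1}\binom{n-1}i=\sum_{i=0}^d i\binom ni=d|\cR|-\Psi(n).
\end{equation}

We need Lov\'asz's form of the Kruskal--Katona theorem \cite[Exercise~13.31(b)]{Lovasz}, in its
iterated version; see also \cite{Keevash}.

\begin{thm}[Kruskal--Katona, Lov\'asz]\label{thm:KK}
Let $i\ge1$ and $0\le r\le i$. If a family consists of $\binom xi$ sets of size $i$, where $x\ge i$ is
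real, then at least $\binom xr$ sets of size $r$ are contained in some member of the family.
\end{thm}

\begin{lem}\label{lem:edges}
Every $U\subseteq\cR$ spans at most $d|U|$ edges of $G$. If $|U|=\Phi(k)$ with $k\ge d-1$, then $U$
spans at most $d|U|-\Psi(k)$ edges.
\end{lem}

\begin{proof}
Encode a chamber by the set of those $e$ for which it lies on the positive side of $H_e$. Then $U$
becomes a family $X\subseteq2^{[n]}$, and its edges become the set $E(X)$ of pairs of members that
differ in one element. Say that $X$ \emph{shatters} $A$ if $\{B\cap A:B\in X\}=2^A$. No set of size
$d+1$ is shattered, because $d+1$ hyperplanes have only $2^{d+1}-1$ chambers.

We shift $X$ as in \cite{Haussler}. For $e\in[n]$, the family is determined by its two layers
\[
    X_0:=\{B: e\notin B\in X\},\qquad X_1:=\{B\setminus\{e\}: e\in B\in X\}.
\]
Replace them by $X_0\cup X_1$ and $X_0\cap X_1$, respectively. This preserves $|X|$. It does not
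decrease $|E(X)|=|E(X_0)|+|E(X_1)|+|X_0\cap X_1|$, since an edge of either layer is an edge of the
union, and an edge of both is also an edge of the intersection. It creates no new shattered set $A$.
Indeed, if $e\notin A$, the traces on $A$ do not change. If $e\in A$ and the new family shatters $A$,
then $X_0\cap X_1$ shatters $A\setminus\{e\}$, so $X$ shatters $A$.

A shift that changes the family decreases $\sum_{B\in X}|B|$. We therefore end with a family $Y$ fixed
by all shifts, that is, closed under taking subsets. It shatters its own members, so they have size
at most $d$. If $a_i$ of them have size $i$, then
\[
    |E(X)|\le|E(Y)|=\sum_{i=0}^d i\,a_i=d|U|-\sum_{j=0}^{d-1}(a_0+\dots+a_j).
\]
This proves the first assertion. For the second, it suffices to show
$a_0+\dots+a_j\ge\sum_{r=0}^j\binom kr$ for each $j<d$. If $a_i\le\binom ki$ for all $j<i\le d$, this
follows from $\sum_i a_i=\Phi(k)$. Otherwise $a_i=\binom xi$ for some $j<i\le d$ and some $x\ge i$
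with $x>k$. Theorem~\ref{thm:KK} then gives $a_r\ge\binom xr\ge\binom kr$ for all $r\le j$.
\end{proof}

\begin{thm}\label{thm:all}
Let $\cH$ be in general position in $\R^d$, where $d\ge2$ is fixed. If $|S|=\Phi(k)$ and
$|\cR\setminus S|=\Phi(k')$ with $k'\ge k\ge d-1$, then
\[
    |\partial S|\ \ge\ \Psi(k)+\Psi(k')-\Psi(n)\ \ge\
    \Bigl(1-\frac{d-1}{d}\cdot\frac{k}{k'}-o(1)\Bigr)\sum_{i=0}^{d-1}\binom ki ,
\]
where $o(1)\to0$ as $k\to\infty$, uniformly in $\cH$ and $S$. In particular, there is $c_d>0$ such that
$|\partial S|\ge c_d|S|^{(d-1)/d}$ for every $S$ with $|S|\le|\cR|/2$.
\end{thm}

\begin{proof}
For the first inequality, subtract from \eqref{eq:total} the bounds of Lemma~\ref{lem:edges} for $S$
and $\cR\setminus S$. For the second, comparing leading coefficients gives
$\Psi'(x)/\Phi'(x)\sim(d-1)/x$ and $\Phi(x)/\Psi(x)\sim x/d$ as $x\to\infty$. Since
$\Phi(n)-\Phi(k')=\Phi(k)$, Cauchy's mean value theorem provides $\xi>k'\ge k$ with
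\[
    \Psi(n)-\Psi(k')=\frac{\Psi'(\xi)}{\Phi'(\xi)}\,\Phi(k)
    \le(1+o(1))\,\frac{d-1}{k'}\cdot\frac kd\,\Psi(k).
\]
Now use $\Psi(k)\sim\sum_{i=0}^{d-1}\binom ki$.

The factor in parentheses in the statement is at least $1/d-o(1)$. This proves the last assertion
when $|S|$ exceeds a constant depending on $d$. For smaller nonempty $S$ it follows from
$|\partial S|\ge1$.
\end{proof}

The passage to mixing times follows \cite[Corollary~4.11]{Marc}, which is the case $d=3$.

\begin{cor}\label{cor:mixing}
For fixed $d\ge2$ and $n\ge d$ hyperplanes in general position in $\R^d$, the lazy simple random walk
on $G$ has $\varepsilon$-mixing time $O(n^2\log(n/\varepsilon))$.
\end{cor}

\begin{proof}
Let $\vol(S)$ be the sum of the degrees in $S$, and let $\phi$ be the minimum of
$|\partial S|/(2\vol(S))$ over nonempty $S$ with $\vol(S)\le\vol(\cR\setminus S)$. For such a set, let
$U$ be one of $S$ and $\cR\setminus S$ with $|U|\le|\cR|/2$. Since $|U|^{1/d}=O(n)$,
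Lemma~\ref{lem:edges} and Theorem~\ref{thm:all} give
\[
    \vol(S)\le\vol(U)\le2d|U|+|\partial S|=O(n\,|\partial S|).
\]
So $\phi=\Omega(1/n)$. The mixing time is at most
$\lceil2\phi^{-2}\log(1/(\varepsilon\pi_{\min}))\rceil$, where $\pi_{\min}$ is the least stationary
probability \cite[Chapters~12 and~13]{LPW}. Here $1/\pi_{\min}\le2|E(G)|=O(n^d)$.
\end{proof}

\section{Concluding Remarks and Further Directions}

We have not optimized $C(D)$ in Theorem~\ref{thm:main}, and the charging argument of \cite{Marc} gives
a better numerical value in the bound for strata. It would be interesting to know the best constant
in Proposition~\ref{prop:mixed}.

The exact form of \cite[Conjecture~1]{Marc} asks for $|\partial S|\ge\sum_{i=0}^{d-1}\binom ki$
whenever $|S|=\Phi(k)\le|\cR|/2$. As $k\to\infty$, Theorem~\ref{thm:all} gives this up to a factor
$d+o(1)$, and up to a factor $1+o(1)$ if also $|S|=o(|\cR|)$. It does not decide the exact
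inequality.

\end{document}
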